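\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Ric{Ric}
\DeclareMathOperator\Kil{Kil}
\DeclareMathOperator\diag{diag}
\newcommand\SU{\mathrm{SU}}
\newcommand\SO{\mathrm{SO}}
\newcommand\SL{\mathrm{SL}}
\newcommand\R{\mathbb R}
\newcommand\fg{\mathfrak g}
\newcommand\fk{\mathfrak k}
\newcommand\cD{\mathcal D}

\begin{document}
\title{Isospectral homogeneous manifolds of dimension six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct pairs of left-invariant metrics on $\SU(2)\times\SU(2)$ that have the same Laplace spectrum and are not locally isometric. Hence six is the least dimension of a compact semisimple Lie group on which the spectrum fails to distinguish left-invariant metrics. The same construction gives isospectral, locally homogeneous, locally non-isometric metrics on the frame bundle of every closed oriented $3$-manifold of constant curvature. An exact formula for the difference of the squared norms of the two Ricci tensors shows precisely which pairs are non-trivial.
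\end{abstract}
\maketitle

Throughout this introduction, manifolds are closed and connected. Two Riemannian manifolds are \emph{isospectral} if their Laplacians on functions have the same eigenvalues with the same multiplicities. A homogeneous metric depends on finitely many parameters and its spectrum imposes infinitely many conditions, so one expects the spectrum to determine such a metric in low dimensions. Flat tori already fail to be determined in dimension $4$ \cite{CS}, but they differ only through their lattices. The problem considered here is to find the first dimension in which the spectrum fails to determine a \emph{simply connected} homogeneous manifold, and in particular a left-invariant metric on a compact semisimple group.

We first recall what is known. The spectrum distinguishes the left-invariant metrics on $\SU(2)$, and also those on $\SO(3)$. This is due to Schmidt and Sutton, and a proof using the first eigenvalue was given by Lauret \cite{L}. In the opposite direction, Gordon \cite{G} found isospectral nilmanifolds that are not locally isometric. Schueth \cite{Sch} developed Gordon's method of torus actions to obtain the first isospectral left-invariant metrics on non-abelian compact groups. The smallest of her groups is $\SU(3)\times T^2$, of dimension $10$, and her simple groups are much larger, as are those of Proctor \cite{Pr}. A second method, due to Sutton \cite{Su}, led to simply connected homogeneous examples of dimension $26$ \cite{AYY}. To our knowledge no example of dimension less than $10$ has appeared, either among non-abelian compact Lie groups or among simply connected homogeneous manifolds.

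In this paper we give examples of dimension $6$. They are easy to describe. Let $X_1,X_2,X_3$ and $Y_1,Y_2,Y_3$ be standard bases for the two factors of $\mathfrak{su}(2)\oplus\mathfrak{su}(2)$, let $a,a'\in\R$, and let $Q$ be a real $3\times3$-matrix with symmetric part $Q^s$. Put
\begin{equation}\label{eq:intro}
\Delta_Q=-\sum_i(aX_i^2+a'Y_i^2)-\sum_{i,j}Q^s_{ij}(X_iX_j+Y_iY_j)-2\sum_{i,j}Q_{ij}X_iY_j .
\end{equation}
If the coefficient matrix of $-\Delta_Q$ is positive definite, then $\Delta_Q$ is the Laplacian of a left-invariant metric on $\SU(2)\times\SU(2)$. We prove that transposing $Q$ never changes the spectrum, although in general it changes the local geometry (Theorem~\ref{thm:compact}). This settles the problem for compact semisimple groups. For simply connected homogeneous manifolds it shows that the first dimension is $5$ or $6$; we do not decide whether there are examples of dimension $5$.

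The proof uses neither a torus of isometries nor a pair of subgroups. We decompose functions according to their spin under the diagonal subgroup $\SU(2)$, acting on the right. This action is not isometric, but the Laplacian changes the spin by at most one. The spectrum is therefore unaffected if the part of the Laplacian that changes the spin is replaced by its negative, and for our metrics the resulting operator is again a Laplacian.

The paper is arranged as follows. Section~\ref{sec:prelim} contains preliminaries, and Section~\ref{sec:sign} proves the criterion for isospectrality just described. In Section~\ref{sec:six} we apply it simultaneously to the isometry algebras of the three simply connected $3$-dimensional space forms. The Ricci tensors of the two metrics are compared in Section~\ref{sec:Ricci}, and the main results are collected in Section~\ref{sec:main}.

\smallskip
\noindent\textbf{Assumptions and notation.} \emph{Lie algebras are real and finite dimensional, and Lie groups are connected.} Laplacians are taken to be non-negative. Elements of $\R^3$ are column vectors, $e_1,e_2,e_3$ is the standard basis, and $\hat x$ is the matrix of $y\mapsto x\times y$. Thus
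\begin{equation}\label{eq:hat}
\hat x\,\hat y^{\,t}=(x\cdot y)I-yx^t .
\end{equation}
We identify scalars with scalar matrices and write $\|A\|^2=\tr(AA^t)$. We often use the fact that the product of a symmetric and a skew-symmetric matrix has trace $0$.

\section{Left-invariant metrics}\label{sec:prelim}

\emph{In Sections \ref{sec:prelim} and \ref{sec:sign}, $G$ is a unimodular Lie group with Lie algebra $\fg$, and $\Gamma$ is a discrete cocompact subgroup of $G$.}

\subsection{The Laplacian and the Ricci tensor}
The enveloping algebra $U(\fg)$ acts on $C^\infty(\Gamma\backslash G)$ by left-invariant differential operators. An inner product on $\fg$ determines a left-invariant metric on $G$, and hence a locally homogeneous metric on $\Gamma\backslash G$. Its Riemannian measure is a constant multiple of the $G$-invariant measure, so all of the resulting Laplacians can be regarded as self-adjoint operators on one Hilbert space $L^2(\Gamma\backslash G)$.

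Let $\{Z_i\}$ be an orthonormal basis for $\fg$, and let $\Kil$ be the Killing form. Since $G$ is unimodular, we have
\begin{gather}
\Delta=-\sum_iZ_i^2,\label{eq:Lap}\\
\Ric(X,X)=-\tfrac12\Kil(X,X)-\tfrac12\sum_i|[X,Z_i]|^2+\tfrac14\sum_{i,j}\langle[Z_i,Z_j],X\rangle^2\label{eq:Ric}
\end{gather}
for $X\in\fg$ (see \cite{U} and \cite[7.38]{B} respectively).

\subsection{Spin}\label{subsec:spin}
Suppose that $\fk$ is a subalgebra of $\fg$ identified with $(\R^3,\times)\simeq\mathfrak{su}(2)$, and let
\[C=-(e_1^2+e_2^2+e_3^2)\in U(\fk).\]
The inclusion of $\fk$ integrates to a homomorphism $\SU(2)\to G$, so $\SU(2)$ acts on complex-valued functions on $\Gamma\backslash G$ by right translation. For $j=0,\frac12,1,\dots$, let $\cD_j$ be the sum of the irreducible submodules of $C^\infty(\Gamma\backslash G)$ of dimension $2j+1$. Put $\cD_j=0$ for $j<0$, and $\cD=\bigoplus_j\cD_j$.

The spaces $\cD_j$ are mutually orthogonal, and $C$ acts on $\cD_j$ as the scalar $j(j+1)$. By the Peter--Weyl theorem, $\cD$ is dense in $C^\infty(\Gamma\backslash G)$ in the $C^\infty$-topology. Since the Laplacian of a closed manifold is essentially self-adjoint on smooth functions, $\cD$ is a core for each of the operators \eqref{eq:Lap}.

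\section{A criterion for isospectrality}\label{sec:sign}

\emph{We keep the notation of Subsection \ref{subsec:spin}.} Let $U(\fg)^\fk$ be the centralizer of $\fk$ in $U(\fg)$.

\subsection{The sign operator}
Let $\Theta$ be the unitary involution of $L^2(\Gamma\backslash G)$ that acts on $\cD_j$ as $(-1)^{\lfloor j\rfloor}$.

\begin{theorem}\label{thm:sign}
Let $D\in U(\fk)+U(\fg)^\fk$, and let $Y$ lie in a $\fk$-submodule $\mathfrak m$ of $\fg$ that is isomorphic to the adjoint module $\fk$. Suppose that
\[\Delta_+=D+[C,Y]\quad\text{and}\quad\Delta_-=D-[C,Y]\]
are the Laplacians of two inner products on $\fg$. Then $\Theta\Delta_+\Theta=\Delta_-$. In particular, the two metrics on $\Gamma\backslash G$ are isospectral.
\end{theorem}

\begin{proof}
Elements of $U(\fk)$ preserve $\cD_j$ because it is a $\fk$-module, and elements of $U(\fg)^\fk$ preserve it because they commute with $\SU(2)$. So $D$ commutes with $\Theta$ on $\cD$.

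The action map $\mathfrak m\otimes\cD_j\to C^\infty(\Gamma\backslash G)$ is $\SU(2)$-equivariant. By the Clebsch--Gordan formula its image lies in $\cD_{j-1}\oplus\cD_j\oplus\cD_{j+1}$. Let $f\in\cD_j$, and write $Yf=f_-+f_0+f_+$ accordingly. Then
\[[C,Y]f=\big(C-j(j+1)\big)Yf=-2jf_-+(2j+2)f_+ .\]
The sign of $\Theta$ on $\cD_{j\pm1}$ is opposite to its sign on $\cD_j$, so $[C,Y]$ anticommutes with $\Theta$ on $\cD$. Thus $\Theta\Delta_+\Theta=\Delta_-$ on $\cD$. This space is a $\Theta$-stable core for both operators, so the equality holds for their self-adjoint closures.
\end{proof}

\begin{remark}
Both ingredients of this proof are classical. One is the selection rule for vector operators in the theory of angular momentum. The other is that the spectrum of a tridiagonal matrix is unchanged when its off-diagonal part changes sign. Changes of sign of a different kind, in the structure constants of nilpotent groups, were used to produce isospectral metrics in \cite{G} and \cite{Sz}.
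\end{remark}

\section{Three Lie algebras of dimension six}\label{sec:six}

\emph{From now on $\eta\in\{1,0,-1\}$ and}
\[\fg=\fg_\eta=(\R^3,\times)\otimes\R[\varepsilon]/(\varepsilon^2-\eta).\]
We write the elements of $\fg$ as $x+\varepsilon y$ with $x,y\in\R^3$, and we let $\fk=\R^3\otimes1$. The simply connected group $G_\eta$ with Lie algebra $\fg_\eta$ is $\SU(2)\times\SU(2)$, $\SU(2)\ltimes\R^3$ or $\SL(2,\mathbb C)$, according as $\eta=1$, $0$ or $-1$. Each of these is unimodular, and
\begin{equation}\label{eq:Kil}
\Kil(x+\varepsilon y,x+\varepsilon y)=-4|x|^2-4\eta|y|^2 .
\end{equation}

\subsection{The metrics $g(P,\alpha,b)$}

\begin{definition}
Let $P$ be a positive definite symmetric $3\times3$-matrix, let $\alpha\in\R$, and let $b\in\R^3$. Put
\[W=P^{-1},\qquad B=\hat b,\qquad T=\alpha+B,\qquad h(v)=Tv+\varepsilon v\quad(v\in\R^3).\]
Each element of $\fg$ is uniquely of the form $u+h(v)$ with $u,v\in\R^3$. We let $g(P,\alpha,b)$ be the inner product in which this element has squared length $u\cdot Pu+v\cdot v$.
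\end{definition}

We fix a basis $f_1,f_2,f_3$ for $\fk$ that is orthonormal with respect to $P$, so that $\sum_if_if_i^t=W$. The elements $f_i$ and $h(e_i)$ then form an orthonormal basis for $\fg$.

\begin{proposition}\label{prop:iso}
For each discrete cocompact subgroup $\Gamma$ of $G_\eta$, the metrics $g(P,\alpha,b)$ and $g(P,\alpha,-b)$ on $\Gamma\backslash G_\eta$ are isospectral.
\end{proposition}

\begin{proof}
Write $\{X,X'\}=XX'+X'X$ in $U(\fg)$, and put $R=W+TT^t=W+\alpha^2-B^2$. By \eqref{eq:Lap},
\begin{equation}\label{eq:expand}
-\Delta=\sum_{i,j}R_{ij}e_ie_j+\sum_i(\varepsilon e_i)^2+\alpha\sum_i\{e_i,\varepsilon e_i\}+\sum_i\{Be_i,\varepsilon e_i\}.
\end{equation}
The first sum lies in $U(\fk)$, and the next two lie in $U(\fg)^\fk$. None of these three changes when $b$ is replaced by $-b$. The last sum equals
\[\sum_i\{e_i,\varepsilon B^te_i\}=\sum_i\{e_i,[e_i,\varepsilon b]\}=-[C,\varepsilon b].\]
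So Theorem \ref{thm:sign} applies with $\mathfrak m=\varepsilon\R^3$ and $Y=\varepsilon b$.
\end{proof}

\section{The Ricci tensor}\label{sec:Ricci}

\emph{In this section $\fg$ carries the inner product $g(P,\alpha,b)$.} We call an expression \emph{even} or \emph{odd} if it is so as a function of $b$, and we put
\[\kappa=\eta-\alpha^2+|b|^2,\qquad S=2\alpha+B,\qquad F=\kappa-2\alpha B .\]

\subsection{Brackets}

\begin{lemma}\label{lem:brackets}
For $u,v,w\in\R^3$ we have
\[[u,h(v)]=h(u\times v)+(u\times b)\times v,\qquad [h(v),h(w)]=h\big(S(v\times w)\big)+F(v\times w).\]
\end{lemma}

\begin{proof}
We have $[u,h(v)]-h(u\times v)=u\times(b\times v)-b\times(u\times v)$, which is $(u\times b)\times v$ by the Jacobi identity. Next let $n=v\times w$. Since $B$ is a derivation of the cross product and $Bv\times Bw=(b\cdot n)b$, we have
\[Tv\times w+v\times Tw=Sn\quad\text{and}\quad Tv\times Tw=(\alpha^2+\alpha B+bb^t)n .\]
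Hence $[h(v),h(w)]-h(Sn)=(\eta+\alpha^2+\alpha B+bb^t-TS)n$. This is $Fn$, because $TS=2\alpha^2+3\alpha B+B^2$ and $B^2=bb^t-|b|^2$.
\end{proof}

\subsection{The three blocks}
Define symmetric matrices $V$, $H$ and a matrix $M$ by
\[\Ric(X,X)=u^tVu+v^tMu+v^tHv\quad\text{for }X=u+h(v).\]

\begin{lemma}\label{lem:blocks}
\ \begin{itemize}
\item[(i)] $V$ is even.
\item[(ii)] $H=H_0+\alpha\kappa(BP-PB)$, where $H_0$ is a linear combination of $I$, $P$, $W$, $bb^t$ and $BPB$ with even coefficients.
\item[(iii)] $M=M_0+M_1$, where the even and odd parts are
\begin{align*}
M_0&=2\alpha(\kappa P+PB^2+B^2P),\\
M_1&=-2B+W\widehat{Pb}+\kappa(\tr P-P)B+(\kappa+4\alpha^2)BP .
\end{align*}
\end{itemize}
\end{lemma}

\begin{proof}
Let $X=u+h(v)$ and $p=Pu$, and put
\[A=\hat u+(b\cdot v)I-bv^t,\qquad E=\widehat{u\times b}+F\hat v,\qquad N=\hat v+(p\cdot b)I-bp^t .\]
For $f\in\fk$ and $w,w'\in\R^3$, Lemma \ref{lem:brackets} gives
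\begin{gather*}
[X,f]=Af+h(\hat vf),\qquad [X,h(w)]=Ew+h\big((\hat u+S\hat v)w\big),\\
\langle[f,h(w)],X\rangle=w\cdot Nf,\qquad \langle[h(w),h(w')],X\rangle=(w\times w')\cdot(S^tv+F^tp).
\end{gather*}
Substituting these and \eqref{eq:Kil} in \eqref{eq:Ric}, we obtain
\begin{equation}\label{eq:full}
\begin{aligned}
\Ric(X,X)={}&2|u+Tv|^2+2\eta|v|^2-\tfrac12\tr(\hat vW\hat v^t)-\tfrac12\tr(PAWA^t)\\
&-\tfrac12\|\hat u+S\hat v\|^2-\tfrac12\tr(PEE^t)+\tfrac14\sum_{i,j}\big(p\cdot(f_i\times f_j)\big)^2\\
&+\tfrac12\tr(NWN^t)+\tfrac12|S^tv+F^tp|^2 .
\end{aligned}
\end{equation}

(i): Let $v=0$. Then $A$ does not involve $b$, the matrices $E$ and $N$ are odd, and $|F^tp|^2=\kappa^2|p|^2+4\alpha^2|Bp|^2$. So every term in \eqref{eq:full} is even.

(ii): Let $u=0$. Then $N=\hat v$, so the term containing $N$ cancels the third term of \eqref{eq:full}. Put
\[\Phi=F^tPF=\kappa^2P-4\alpha^2BPB+2\alpha\kappa(BP-PB).\]
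Using \eqref{eq:hat}, we find
\begin{gather*}
|Tv|^2=\alpha^2|v|^2+|Bv|^2,\qquad |Sv|^2=|S^tv|^2=4\alpha^2|v|^2+|Bv|^2,\\
\|S\hat v\|^2=(12\alpha^2+2|b|^2)|v|^2-|Sv|^2,\qquad \tr(PEE^t)=(\tr\Phi)|v|^2-v^t\Phi v,\\
\tr(PAWA^t)=(b\cdot Pb)(v\cdot Wv)+(b\cdot v)^2 .
\end{gather*}
Therefore
\[H=\big(2\eta+2|b|^2-\tfrac12\tr\Phi\big)I-\tfrac72bb^t-\tfrac12(b\cdot Pb)W+\tfrac12\Phi,\]
and (ii) follows since $\tr\Phi$ is even.

(iii): Six terms of \eqref{eq:full} have a part that is bilinear in $u$ and $v$. By \eqref{eq:hat}, these parts are as follows:
\[
\renewcommand\arraystretch{1.3}
\begin{array}{l|l}
2|u+Tv|^2 & v^t(4\alpha-4B)u\\
-\frac12\tr(PAWA^t) & b^tP\hat uWv=v^tW\widehat{Pb}\,u\\
-\frac12\|\hat u+S\hat v\|^2 & v^t(S-\tr S)u=v^t(B-4\alpha)u\\
-\frac12\tr(PEE^t) & v^t(\kappa\tr P-PF)Bu\\
\frac12\tr(NWN^t) & -b\cdot(v\times u)=v^tBu\\
\frac12|S^tv+F^tp|^2 & v^tSF^tPu .
\end{array}
\]
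Since $SF^t=2\alpha\kappa+(\kappa+4\alpha^2)B+2\alpha B^2$, their sum is $v^t(M_0+M_1)u$.
\end{proof}

\subsection{The norm of the Ricci tensor}
Let $\Ric_\pm$ be the Ricci tensor of $g(P,\alpha,\pm b)$, and put
\[\delta=\det(b,Pb,P^{-1}b).\]

\begin{proposition}\label{prop:norm}
With each norm taken in the corresponding metric,
\[|\Ric_+|^2-|\Ric_-|^2=8\alpha\delta .\]
\end{proposition}

\begin{proof}
In the orthonormal basis $f_i$, $h(e_i)$ we have
\[|\Ric_+|^2=\tr(VWVW)+\tr(H^2)+\tfrac12\tr(MWM^t).\]
So, by Lemma \ref{lem:blocks} and the symmetry of $M_0$, the difference to be computed is
\begin{equation}\label{eq:diff}
4\alpha\kappa\tr\big(H_0(BP-PB)\big)+2\tr(M_1WM_0).
\end{equation}
We have $\tr(L(BP-PB))=0$ for $L=I$, $P$, $W$ and $BPB$ by cyclicity of the trace, and for $L=bb^t$ because $Bb=0$. Thus the first term of \eqref{eq:diff} is $0$.

For the second term, note that
\[WM_0=2\alpha\big((\kappa-2|b|^2)I+bb^t+(Wb)(Pb)^t\big).\]
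Each summand of $M_1$ is the product of a symmetric and a skew-symmetric matrix, so $\tr M_1=0$. Hence
\[\tr(M_1WM_0)=2\alpha\big(b^tM_1b+(Pb)^tM_1Wb\big).\]
Only the second summand of $M_1$ contributes to $b^tM_1b$, and it gives $\det(Wb,Pb,b)=-\delta$. The four summands of $M_1$ contribute to $(Pb)^tM_1Wb$ the amounts
\[2\delta,\qquad\delta,\qquad\kappa\det\big((\tr P-P)Pb,\ b,\ Wb\big),\qquad0 .\]
By the Cayley--Hamilton theorem, $(\tr P-P)P$ is a linear combination of $I$ and $W$, so the third amount is $0$. Therefore $\tr(M_1WM_0)=2\alpha(-\delta+3\delta)=4\alpha\delta$, as required.
\end{proof}

\section{Isospectral pairs in dimension six}\label{sec:main}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a discrete cocompact subgroup of $G_\eta$. Then the metrics $g(P,\alpha,b)$ and $g(P,\alpha,-b)$ on $\Gamma\backslash G_\eta$ are isospectral. They are locally isometric if and only if $\alpha=0$ or $b$ lies in a $P$-invariant plane.
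\end{theorem}

\begin{proof}
The first statement is Proposition \ref{prop:iso}. Next, $\delta=0$ if and only if $b$, $Pb$, $P^2b$ are dependent, that is, if and only if $b$ lies in a $P$-invariant plane. If $\alpha\delta\ne0$, then $|\Ric_+|$ and $|\Ric_-|$ are different constants by Proposition \ref{prop:norm}. So no non-empty open set for one metric is isometric to an open set for the other.

For the converse it suffices to find an automorphism of $\fg$ that carries one inner product to the other. If $\alpha=0$, we use $x+\varepsilon y\mapsto x-\varepsilon y$. If $b$ lies in a $P$-invariant plane, let $\rho$ be the rotation through $\pi$ about the normal to that plane. Then $\rho$ commutes with $P$ and $\rho b=-b$, so we can use $x+\varepsilon y\mapsto\rho x+\varepsilon\rho y$.
\end{proof}

\begin{example}\label{ex:explicit}
If $P=\diag(p_1,p_2,p_3)$, then
\[\delta=\frac{b_1b_2b_3\,(p_2-p_1)(p_3-p_1)(p_3-p_2)}{p_1p_2p_3}.\]
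Thus $P=\diag(1,2,3)$, $\alpha=1$ and $b=(1,1,1)^t$ give an isospectral pair with $|\Ric_+|^2-|\Ric_-|^2=\frac83$.
\end{example}

\begin{corollary}
The oriented orthonormal frame bundle of any closed oriented $3$-manifold of constant curvature carries two isospectral locally homogeneous metrics that are not locally isometric.
\end{corollary}

\begin{proof}
After scaling, the curvature is $\eta$. The group of orientation-preserving isometries of the universal cover acts simply transitively on its oriented frames, and is doubly covered by $G_\eta$. So the frame bundle has the form $\Gamma\backslash G_\eta$, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{remark}
If $\alpha\delta\ne0$, the two metrics are not isospectral on $1$-forms. This follows by an argument that Schueth applied to her examples \cite{Sch}. Let $a_2^{(k)}$ be the third heat coefficient on $k$-forms. In dimension $n$, Patodi's formulas \cite{P} give
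\[a_2^{(1)}-(n-15)a_2^{(0)}=\frac1{24}\int\big(\mathrm{scal}^2+10|\Ric|^2\big).\]
Our two metrics are isospectral on functions, so they have the same volume, the same constant scalar curvature and the same $a_2^{(0)}$. By Proposition \ref{prop:norm} they have different $a_2^{(1)}$.
\end{remark}

\subsection{Compact groups}
\emph{Suppose now that $\eta=1$.} The elements $X_i=\frac12(1+\varepsilon)e_i$ and $Y_i=\frac12(1-\varepsilon)e_i$ are standard bases for the two simple ideals of $\fg$.

\begin{theorem}\label{thm:compact}
Let $G$ be $\SU(2)\times\SU(2)$, $\SU(2)\times\SO(3)$, $\SO(3)\times\SO(3)$ or $\SO(4)$. Suppose that the operator $\Delta_Q$ in \eqref{eq:intro} is the Laplacian of a left-invariant metric on $G$. Then so is $\Delta_{Q^t}$, and the two metrics are isospectral. Write $Q=Q^s+\hat q$ with $q\in\R^3$. The two metrics are locally isometric if and only if $a=a'$ or $q$ lies in a $Q^s$-invariant plane.
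\end{theorem}

\begin{proof}
The quadratic form given by the coefficients of $-\Delta_Q$ takes the value $(a+a')|\xi|^2$ at $(\xi,-\xi)$. So $a+a'>0$, and after scaling we may assume that $a=2+2\alpha$ and $a'=2-2\alpha$. Put $R=Q^s+I$ and $b=-\frac12q$. Substituting $e_i=X_i+Y_i$ and $\varepsilon e_i=X_i-Y_i$ shows that $-\Delta_Q$ is the right side of \eqref{eq:expand}. In the basis $e_i$, $\varepsilon e_i$ its coefficient matrix is
\[\begin{bmatrix}R&T\\T^t&I\end{bmatrix}.\]
This is positive definite, and hence so is $W=R-TT^t$. Thus $\Delta_Q$ and $\Delta_{Q^t}$ are the Laplacians of $g(W^{-1},\alpha,b)$ and $g(W^{-1},\alpha,-b)$.

Now $W-Q^s-bb^t$ is a scalar matrix, so a plane containing $b$ is $W$-invariant if and only if it is $Q^s$-invariant. The result follows from Theorem \ref{thm:main}, with $\Gamma$ a central subgroup of $G_1$.
\end{proof}

Gordon, Schueth and Sutton \cite{GSS} proved that a bi-invariant metric on a compact Lie group is spectrally isolated among left-invariant metrics. Nevertheless, on our groups the spectrum fails to separate isometry classes in every neighbourhood of such a metric.

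\begin{corollary}
Let $G$ be as in Theorem \ref{thm:compact}. Every neighbourhood of a bi-invariant metric in the space of left-invariant metrics on $G$ contains two isospectral metrics that are not locally isometric.
\end{corollary}

\begin{proof}
The bi-invariant metrics are given by $Q=0$ and $a,a'>0$. After an arbitrarily small perturbation, we have $a\ne a'$, the matrix $Q^s$ is diagonal with distinct entries, and $q_1q_2q_3\ne0$.
\end{proof}

\subsection{The least dimension}

\begin{theorem}
\ \begin{itemize}
\item[(i)] The least dimension of a compact semisimple Lie group that carries isospectral non-isometric left-invariant metrics is $6$.
\item[(ii)] There are isospectral non-isometric compact simply connected homogeneous Riemannian manifolds of dimension $6$. There are none of dimension at most~$4$.
\end{itemize}
\end{theorem}

\begin{proof}
In both parts, existence follows from Example \ref{ex:explicit} with $\eta=1$ and $\Gamma$ trivial.

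The only non-trivial compact semisimple groups of dimension less than $6$ are $\SU(2)$ and $\SO(3)$. On each of these, isospectral left-invariant metrics are isometric \cite{L}. This proves (i).

For (ii), recall that the spectrum determines the dimension and the volume. This disposes of dimension $2$, where only round spheres occur. In dimensions $3$ and $4$, a simply connected homogeneous Riemannian manifold is either symmetric or a Lie group with a left-invariant metric \cite{Se,BB}. So the compact ones of dimension $3$ are the left-invariant metrics on $\SU(2)$, to which \cite{L} applies. The compact ones of dimension $4$ are the symmetric spaces $S^4$, $\mathbb CP^2$ and $S^2\times S^2$. The first positive eigenvalue has multiplicity $5$ for $S^4$, multiplicity $8$ for $\mathbb CP^2$, and multiplicity $3$ or $6$ for $S^2\times S^2$. Hence the spectrum determines which case occurs. In the first two cases the volume determines the metric. In the third, the first positive eigenvalue determines the larger radius, and the volume then determines the other.
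\end{proof}

\end{document}
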